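# Coverings of a space of spheres and the Arnold conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Rudyak and of Rudyak–Oprea that the Arnold conjecture holds for closed symplectically aspherical manifolds. The periodic orbits directly determine an open covering of one closed manifold of perturbed holomorphic spheres, and this covering must have more than $\dim M$ members. The proof uses neither the Floer–Hofer space of bounded trajectories nor the Lusternik–Schnirelmann theorem.

## Introduction

For a closed smooth manifold $M$, let $\operatorname{Crit}M$ be the least number of critical points that a smooth function on $M$ can have. If $\omega$ is a symplectic form on $M$, let $\operatorname{Arn}(M,\omega)$ be the least number of fixed points that a Hamiltonian diffeomorphism can have. No non-degeneracy is assumed in either count. The Arnold conjecture [Ar89, Appendix 9] is the inequality $\operatorname{Arn}(M,\omega)\ge\operatorname{Crit}M$. Counterexamples have recently appeared, see [J26], [O26], so some hypothesis on $M$ is needed.

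Write $I_\omega$ and $I_c$ for the homomorphisms on $\pi_2(M)$ given by evaluating $[\omega]$ and $c_1(M)$. The main theorem of Rudyak's paper [R99, Theorem A] establishes the conjecture for closed connected $M$ with $I_\omega=0=I_c$ and with Lusternik–Schnirelmann category equal to $\dim M$. Rudyak and Oprea [RO99] showed that the last condition follows from $I_\omega=0$. We prove the theorem in the following form.

**Theorem A** (see 3.5). *If $(M^{2n},\omega)$ is a closed connected symplectic manifold with $I_\omega=0$, then*
$$\operatorname{Arn}(M,\omega)\ \ge\ 2n+1\ \ge\ \operatorname{Crit}M .$$

The condition $I_c=0$ is not needed, as was anticipated in [KRT08, §4]. The purpose of this note, however, is the proof.

The shortest earlier proof that I know is the one in [KRT08, §§3–4], cf. also [CLOT03, Ch. 8]. It has three ingredients.

1. The theorem of Floer and Hofer [F89], [H88], [HZ94, Ch. 6]. The bounded solutions of Floer's equation on the infinite cylinder form a compact space with a gradient-like flow, and the cohomology of $M$ injects into the Čech cohomology of this space.
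2. The Lusternik–Schnirelmann theorem for flows on compact metric spaces.
3. The theory of category weight, which takes the place of the stable homotopy and surgery in [R99].

Most of the difficulty lies in (1), which both [R99] and [KRT08] import. Its proof starts with a degree argument on a compact domain. One then lets the domain grow, and this requires derivative bounds independent of the domain and the continuity of Čech cohomology. See [HP22] for a recent account.

We stop after the degree argument, which we include in §2. It gives a closed manifold $N$ of spheres with a neck of fixed finite length, and a map $f:N\to M$ of degree $\pm1$. Lift a sphere to the universal cover $\widetilde M$. Its neck passes near some periodic orbit, because the neck is long. It cannot pass near two lifts of the same orbit, because these have equal action, while travelling between them increases the action. So each periodic orbit singles out a lift of $f$ over an open subset of $N$, and these subsets cover $N$. A few lines with differential forms show that at least $2n+1$ such subsets are needed. Thus no limit of moduli spaces is taken, and no flow on a trajectory space, minimax argument or Čech cohomology appears.

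Several of the ingredients are borrowed. The method of §2 is Gromov's [G85]. The long neck with its energy estimate, and the Palais–Smale property 3.2, are standard, see [H88], [HZ94], [MS12, §9.1]. Albers and Hein [AH16] use necks of growing length to obtain cup-length bounds. Lemma 1.2 is the computation of the category weight [FH92] of $[\omega]$ from [RO99], restated with forms as a bound on the genus [Sv66] of a covering. Assigning an open set to each critical point is classical for gradient flows in finite dimensions, see [W17]. What I have not seen elsewhere is the covering of $N$ in 3.4, which makes (1) and (2) unnecessary.

Apart from general topology and calculus on Banach manifolds, we quote only the textbook facts on the Cauchy–Riemann equation listed in 2.3 and, as in [R99], Takens' upper bound for $\operatorname{Crit}M$.

Throughout, $(M^{2n},\omega)$ is as in Theorem A, and $n\ge1$, the case of a point being trivial. We denote by $\Gamma$ the deck group of $\widetilde M\to M$. Functions, forms, metrics and vector fields keep their names when lifted to $\widetilde M$. Cohomology has real coefficients, and $S^1=\mathbb R/\mathbb Z$. Manifolds other than $M$ may be disconnected.

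## §1. Preliminaries on the universal cover

**1.1. Recollection.** By the Hurewicz theorem, every class in $H_2(\widetilde M;\mathbb Z)$ is spherical. Since $I_\omega=0$, we can therefore fix a $1$-form $\lambda$ on $\widetilde M$ with $d\lambda=\omega$. For every $g\in\Gamma$ the form $g^*\lambda-\lambda$ is closed, and hence exact, as $\widetilde M$ is simply connected.

**1.2. Lemma** (cf. [RO99]). *Let $N$ be a closed oriented $2n$-manifold and $f:N\to M$ a smooth map of non-zero degree. If $N$ is covered by open sets $U_1,\dots,U_k$ such that every $f|U_i$ lifts to $\widetilde M$, then $k\ge 2n+1$.*

*Proof.* Let $f_i:U_i\to\widetilde M$ be the lifts; they are automatically smooth. On each component of $U_i\cap U_j$ we have $f_j=gf_i$ for some $g\in\Gamma$. So, by 1.1, $f_j^*\lambda-f_i^*\lambda=dh$ for a function $h$ on $U_i\cap U_j$. Using a partition of unity, write $h=h_i-h_j$ with $h_i$ smooth on $U_i$ and $h_j$ smooth on $U_j$. The forms $f_i^*\lambda+dh_i$ and $f_j^*\lambda+dh_j$ agree on $U_i\cap U_j$. Hence $f^*\omega$ is exact on $U_i\cup U_j$.

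Suppose that $k\le 2n$. Grouping the $U_i$ in pairs, we cover $N$ by open sets $Y_1,\dots,Y_n$, some possibly empty, on each of which $f^*\omega$ is exact. Then $f^*[\omega]$ comes from each group $H^2(N,Y_l)$, and so its $n$-th power comes from $H^{2n}(N,Y_1\cup\dots\cup Y_n)=0$. But $\int_Nf^*\omega^n=\deg f\int_M\omega^n\neq0$. ∎

## §2. A manifold of spheres

Fix an almost complex structure $J$ on $M$ such that $\omega(\cdot,J\cdot)$ is a Riemannian metric. For tangent vectors $a,b$ at the same point,
$$|a|^2+|b|^2=|a+Jb|^2+2\omega(a,b).\tag{2.1}$$
Give $S^2=\mathbb C\cup\{\infty\}$ its complex structure $j$ and the round metric of area $1$.

**2.2. Definition.** A *perturbation* is a smooth family $\mu$ of complex antilinear maps $\mu(z,p):T_zS^2\to T_pM$, where $(z,p)\in S^2\times M$. We write $\|\mu\|_\infty$ for the maximum of their operator norms. Let $N(\mu)$ be the space of smooth null-homotopic maps $u:S^2\to M$ such that
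$$du+J\circ du\circ j=\mu(z,u(z)),$$
with the $C^\infty$-topology.

This equation holds exactly when the graph $z\mapsto(z,u(z))$ is holomorphic for the almost complex structure
$$J_\mu(\zeta,\xi)=(j\zeta,\ J\xi+\mu(j\zeta))$$
on $S^2\times M$.

**2.3. Recollection.** We use the following facts from [MS12].

(a) *Elliptic regularity* (Theorem 4.1.1 and Appendix B.4). A map of Sobolev class $W^{1,4}$ from a Riemann surface which is holomorphic for a smooth almost complex structure is smooth. Let $J_i$ be a $C^\infty$-convergent sequence of almost complex structures on a closed manifold, and let $v_i$ be $J_i$-holomorphic maps into it, defined on open sets exhausting a Riemann surface. If the $dv_i$ are uniformly bounded on each compact set, then a subsequence converges in $C^\infty_{\rm loc}$.

(b) *Removal of singularities* (Theorem 4.1.2). A $J$-holomorphic map $v:\mathbb C\to M$ with $\int|dv|^2<\infty$ extends smoothly to $S^2$.

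(c) *Index and orientation* (Theorem C.1.10, Appendix A.2 and the proof of Theorem 3.1.6). A real linear Cauchy–Riemann operator $D:W^{1,4}\to L^4$ on a trivial complex bundle of rank $n$ over $S^2$ is Fredholm of index $2n$. Deforming $D$ linearly to its complex linear part orients the determinant line $\det D$, and these orientations vary continuously in families.

**2.4. Lemma.** (i) *$N(0)$ consists of the constant maps.*

(ii) *If $\mu_i\to\mu$ in $C^\infty$ and $u_i\in N(\mu_i)$, then a subsequence of $\{u_i\}$ converges in $C^\infty$ to an element of $N(\mu)$.*

*Proof.* Every $u\in N(\mu)$ has $\int u^*\omega=0$. Applying (2.1) to $a=du(\zeta)$ and $b=du(j\zeta)$ with $|\zeta|=1$ and integrating, we get
$$\int_{S^2}|du|^2\le\|\mu\|_\infty^2 .$$
This proves (i).

For (ii), by 2.3(a) applied to the graphs, it is enough to bound $m_i=\max|du_i|=|du_i(z_i)|$. Suppose that $m_i\to\infty$ and $z_i\to z_\infty$ along a subsequence. In a holomorphic chart at $z_\infty$, precompose the graphs with $z\mapsto z_i+z/m_i$. By 2.3(a), a subsequence converges to a map $(z_\infty,v)$, where $v:\mathbb C\to M$ is $J$-holomorphic and $dv(0)\ne0$. The integral above is conformally invariant, so $\int|dv|^2<\infty$. By 2.3(b), $v$ extends to a sphere, and $\int v^*\omega>0$ by (2.1). This contradicts $I_\omega=0$. ∎

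**2.5. Theorem** (cf. [G85]). *Every perturbation $\nu$ can be approximated in the norm $\|\cdot\|_\infty$ by perturbations $\mu$ such that $N(\mu)$ is a closed oriented $2n$-manifold and*
$$f:N(\mu)\to M,\qquad f(u)=u(0),$$
*is a smooth map of degree $\pm1$.*

*Proof.* Let $\mathcal B$ be the Banach manifold of null-homotopic $W^{1,4}$-maps $S^2\to M$, and let $V$ be a finite-dimensional vector space of perturbations containing $\nu$. The expression $du+J\circ du\circ j-\mu(\cdot,u)$ is a smooth section of the bundle over $V\times\mathcal B$ whose fiber at $(\mu,u)$ consists of the antilinear $1$-forms of class $L^4$ with values in $u^*TM$. By 2.3(a), its zero set is
$$Z=\{(\mu,u)\mid\mu\in V,\ u\in N(\mu)\}.$$
By 2.4(ii), the projection $Z\to V$ is proper, and the $W^{1,4}$- and $C^\infty$-topologies agree on $Z$. The linearization of the section at $(\mu,u)\in Z$ is
$$(\mu',\xi)\mapsto D_{\mu,u}\,\xi-\mu'(\cdot,u),$$
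where $D_{\mu,u}$ is a real linear Cauchy–Riemann operator on $u^*TM$. This bundle is trivial because $u$ is null-homotopic, so 2.3(c) applies. Call $(\mu,u)$ *regular* if the linearization is onto. This is an open condition.

We can choose $V$ so that all points of $Z$ over the segment $[0,\nu]$ are regular. Indeed, at such a point the cokernel of $D_{\mu,u}$ is spanned by finitely many smooth forms. Each of them extends from the graph of $u$, a closed submanifold of $S^2\times M$, to a perturbation. Adding these perturbations to $V$ makes the point and its neighbours regular. Since the part of $Z$ over $[0,\nu]$ is compact, finitely many additions suffice.

By properness, $[0,\nu]$ has a connected open neighbourhood $O\subset V$ over which all points of $Z$ are regular. The part $W$ of $Z$ over $O$ is then a manifold of dimension $\dim V+2n$. It is oriented by 2.3(c), since $\det TW\cong\det D\otimes\det V$. So
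$$F:W\to O\times M,\qquad F(\mu,u)=(\mu,u(0)),$$
is a proper smooth map between oriented manifolds of equal dimension, with connected target, and it has a degree.

By 2.4(i), the only preimage of a point $(0,p)$ is the pair consisting of $0$ and the constant map $p$. If $(\mu',\xi)$ lies in the kernel of $dF$ there, then $\mu'=0$, and $\xi:S^2\to T_pM$ is holomorphic with $\xi(0)=0$. Hence $\xi=0$. Thus $(0,p)$ is a regular value, and $\deg F=\pm1$.

By Sard's theorem, the projection $W\to O$ has regular values $\mu$ arbitrarily near $\nu$. For such $\mu$ the fiber $N(\mu)$ is a closed oriented $2n$-manifold. If $p$ is a regular value of $f$, then $(\mu,p)$ is a regular value of $F$ with the same preimages and the same signs. So $\deg f=\deg F=\pm1$. ∎

## §3. The manifold of spheres and the Arnold conjecture

Let $\phi$ be a Hamiltonian diffeomorphism of $M$. After reparametrizing time, we may assume that it is generated by a smooth function $H:S^1\times M\to\mathbb R$. Thus $\phi$ is the time-one map of the field $X_t$ given by $\omega(X_t,\cdot)=dH_t$. Let $\phi_t$ be the isotopy of $\widetilde M$ generated by the lifted field.

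**3.1. Definition.** For smooth loops $\gamma,\gamma':S^1\to\widetilde M$ we set
$$A(\gamma)=\int_0^1\bigl(\lambda(\dot\gamma)+H_t(\gamma)\bigr)\,dt,\qquad e(\gamma)=\|\dot\gamma-X_t(\gamma)\|,\qquad \rho(\gamma,\gamma')=\int_0^1\operatorname{dist}\bigl(\gamma(t),\gamma'(t)\bigr)\,dt,$$
where $\|\cdot\|$ is the $L^2$-norm over $S^1$. We call $A$ the *action*. Let $P=\{x\mid e(x)=0\}$ be the set of $1$-periodic orbits in $\widetilde M$. A loop $\gamma$ is *$\delta$-close* to $x\in P$ if $\rho(\gamma,x)<\delta$ and $|A(\gamma)-A(x)|<\delta$.

The function $e$ and the metric $\rho$ are $\Gamma$-invariant, and so is $A$, by 1.1. The group $\Gamma$ acts freely on $P$, and evaluation at $t=0$ embeds $P/\Gamma$ in the fixed point set of $\phi$.

**3.2. Lemma.** *For every $\delta>0$ there is $c(\delta)>0$ such that every loop $\gamma$ with $e(\gamma)<c(\delta)$ is $\delta$-close to an element of $P$.*

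*Proof.* Otherwise there are loops $\gamma_i$ with $e(\gamma_i)\to0$, none of which is $\delta$-close to an element of $P$. Translating them by $\Gamma$ and passing to a subsequence, we may assume that $\gamma_i(0)\to p$.

The path $t\mapsto\phi_t^{-1}(\gamma_i(t))$, $0\le t\le1$, has velocity $d\phi_t^{-1}(\dot\gamma_i-X_t)$, and $d\phi_t^{-1}$ is uniformly bounded because $M$ is compact. So the lengths of these paths tend to $0$, and $\gamma_i$ converges uniformly to $x(t)=\phi_t(p)$. In particular $x(1)=x(0)$, so $x\in P$. Moreover,
$$A(\gamma_i)=\int_0^1\bigl(\lambda(X_t)+H_t\bigr)(\gamma_i)\,dt+\int_0^1\lambda(\dot\gamma_i-X_t)\,dt\ \longrightarrow\ A(x),$$
since $\lambda$ is bounded near $x(S^1)$. Thus $\gamma_i$ is $\delta$-close to $x$ for large $i$, contrary to its choice. ∎

We use the coordinates $z=\exp(2\pi(s+it))$, $(s,t)\in\mathbb R\times S^1$, on $S^2\setminus\{0,\infty\}$. A map $v:S^2\to\widetilde M$ then gives loops $v_s=v(s,\cdot)$. Put $C=1+4\max|H|$.

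**3.3. Lemma.** *Given $0<\varepsilon\le1$ and $R>0$, there is a perturbation $\mu$ as in 2.5 such that every lift $v:S^2\to\widetilde M$ of every $u\in N(\mu)$ satisfies:*

(i) $\displaystyle\int_0^Re(v_s)^2\,ds\le C$;

(ii) $\displaystyle A(v_b)-A(v_a)\ge\int_a^be(v_s)\,\|\partial_sv_s\|\,ds-\varepsilon$ *whenever* $0\le a\le b\le R$.

*Proof.* Choose a compactly supported smooth function $\beta:\mathbb R\to[0,1]$ with $\beta=1$ on $[0,R]$ and $\int|\beta'|=2$. There is a unique perturbation $\nu$ with $\nu(\partial_s)=\beta(s)JX_t$; it vanishes near $0$ and $\infty$. Take $\mu$ as in 2.5 with $\|\mu-\nu\|_\infty^2\le\varepsilon$. Evaluating the equation in 2.2 on $\partial_s$, we see that
$$w:=\partial_sv+J(\partial_tv-\beta X_t)$$
is the lift of $(\mu-\nu)(\partial_s)$. Since $|\partial_s|^2\,ds\,dt$ is the area form of $S^2$, we have $\iint|w|^2\,ds\,dt\le\varepsilon$. By (2.1),
$$|\partial_sv|^2+|\partial_tv-\beta X_t|^2=|w|^2+2\,\omega(\partial_sv,\partial_tv)+2\beta\,\partial_s\bigl(H_t(v)\bigr).$$

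Integrate this identity over $\mathbb R\times S^1$. The second term on the right gives $2\int_{S^2}v^*d\lambda=0$. The third gives $-2\iint\beta'H_t(v)\le4\max|H|$. This proves (i).

Now integrate it over $[a,b]\times S^1$, where $\beta=1$. By Stokes' theorem, the last two terms give $2A(v_b)-2A(v_a)$. The left side gives
$$\int_a^b\bigl(\|\partial_sv_s\|^2+e(v_s)^2\bigr)\,ds\ \ge\ 2\int_a^be(v_s)\,\|\partial_sv_s\|\,ds.$$
This proves (ii). ∎

**3.4. Theorem.** *If $P/\Gamma$ is finite, then $A$ takes at least $2n+1$ values on $P$.*

*Proof.* Since $\Gamma$ acts properly discontinuously, for given $x,y\in P$ only finitely many $g\in\Gamma$ satisfy $\rho(x,gy)\le1$. As $P/\Gamma$ is finite, there is $r>0$ such that $\rho(x,y)\ge3r$ for all distinct $x,y\in P$. With $c(\cdot)$ as in 3.2, fix
$$\varepsilon=\min\{1,\ r,\ r\,c(r)/3\},\qquad R>C/c(\varepsilon)^2 .$$
Let $N=N(\mu)$ be given by 3.3. Say that a lift $v$ of an element of $N$ *visits* $x\in P$ if $v_s$ is $\varepsilon$-close to $x$ for some $s\in[0,R]$. This is an open condition on $v$, and $v$ visits $x$ if and only if $gv$ visits $gx$.

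(1) *Every $v$ visits some orbit.* By 3.3(i), $e(v_s)<c(\varepsilon)$ for some $s\in[0,R]$, and 3.2 applies.

(2) *Distinct orbits visited by the same $v$ have distinct actions.* Let $v_a$ be $\varepsilon$-close to $x$ and let $v_b$ be $\varepsilon$-close to $y\ne x$, where $0\le a\le b\le R$. Then $\rho(v_a,x)<r$ and $\rho(v_b,x)>2r$. So there is an interval $[a',b']\subset[a,b]$ on which $\rho(v_s,x)$ passes from $r$ to $2r$ while staying in $[r,2r]$. On this interval $v_s$ has distance at least $r$ from every element of $P$, and hence $e(v_s)\ge c(r)$ by 3.2. Also,
$$\int_{a'}^{b'}\|\partial_sv_s\|\,ds\ \ge\ \int_0^1\!\!\int_{a'}^{b'}|\partial_sv|\,ds\,dt\ \ge\ \rho(v_{a'},v_{b'})\ \ge\ r .$$
Therefore, by 3.3(ii),
$$A(y)-A(x)\ >\ A(v_b)-A(v_a)-2\varepsilon\ \ge\ r\,c(r)-3\varepsilon\ \ge\ 0 .$$

Now let $\alpha_1,\dots,\alpha_k$ be the values of $A$ on $P$. Choose $P_i\subset P$ containing exactly one representative of each class in $P/\Gamma$ of action $\alpha_i$, and set
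$$U_i=\{u\in N\mid\text{some lift of $u$ visits an element of }P_i\}.$$
By (1), these sets cover $N$.

The lift in the definition of $U_i$ is unique. Indeed, suppose that $v$ visits $x\in P_i$ and $gv$ visits $y\in P_i$. Then $gv$ visits both $gx$ and $y$, which have the same action. So $gx=y$ by (2). By the choice of $P_i$ we get $x=y$, and hence $g=1$.

A lift of $u$ extends to a continuous family of lifts of the maps near $u$, and visiting is an open condition. So $U_i$ is open, and the distinguished lift $v$ depends continuously on $u\in U_i$. Thus $u\mapsto v(0)$ is a lift of $f|U_i$ to $\widetilde M$. Since $\deg f=\pm1$, Lemma 1.2 gives $k\ge2n+1$. ∎

**3.5. Corollary.** $\operatorname{Arn}(M,\omega)\ge2n+1\ge\operatorname{Crit}M$.

*Proof.* If $\phi$ has finitely many fixed points, then $P/\Gamma$ is finite. By 3.4 and the $\Gamma$-invariance of $A$, the set $P/\Gamma$ has at least $2n+1$ elements, and they give distinct fixed points of $\phi$. The second inequality is Takens' theorem [T68] that every closed connected smooth $m$-manifold carries a smooth function with at most $m+1$ critical points. ∎
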